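# A short proof that only bi-Lipschitz maps preserve the off-diagonal scaling invariant Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch, Koskela, Saksman and Soto proved that a homeomorphism of $\mathbb R^n$, $n\ge2$, which acts boundedly by composition on $\dot B^s_{n/s,q}$, where $0<s<1<q<\infty$ and $q\ne n/s$, is bi-Lipschitz. Their proof relies on the theory of quasiconformal maps. We give a short self-contained proof in which the intermediate value theorem replaces that theory. The same proof covers all $0<q\le\infty$ with $q\neq n/s$ and gives an explicit bound on the distortion.

## 1. Introduction

Fix $0<s<1$ and $0<q\le\infty$, and put $p=n/s$. Write $\Delta_hf(x)=f(x+h)-f(x)$ and

$$
\|f\|=\Big(\int_{\mathbb R^n}\big(|h|^{-s}\|\Delta_hf\|_{L^p}\big)^q\,\frac{dh}{|h|^n}\Big)^{1/q},
$$

with a supremum if $q=\infty$. This is the usual (quasi-)norm of the scaling invariant Besov space $\dot B^s_{n/s,q}(\mathbb R^n)$; see [8, §5.2.3]. The constants implied by $\lesssim$ and $\gtrsim$ depend only on $n,s,q$.

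**Theorem.** *Let $n\ge 2$ and $q\ne p$. Let $\varphi$ be a homeomorphism of $\mathbb R^n$ such that $\|f\circ\varphi\|\le M\|f\|$ for all compactly supported Lipschitz functions $f$. Then $\varphi$ is bi-Lipschitz, and*

$$
\Big[\log_2\big(\operatorname{Lip}\varphi\cdot\operatorname{Lip}\varphi^{-1}\big)\Big]^{|1/p-1/q|}\lesssim M .
$$

### Previous results

For $q=p$, the homeomorphisms that act boundedly are exactly the quasiconformal ones [9, 1, 6, 5]. For $1<q<\infty$ and $q\neq p$, the bi-Lipschitz conclusion is the main theorem of Koch, Koskela, Saksman and Soto [5, Theorem 1.1]. For $q\le1$ they obtained it under an extra hypothesis: either $\varphi\in W^{1,1}_{\rm loc}$, or uniform boundedness on all bounded domains [5, Theorems 2.8 and 2.9]. They did not cover $q=\infty$.

The proof in [5], which is the only one I know of, has two stages.

1. The map is shown to be quasisymmetric. This uses an upper and a lower capacity estimate, and the theorem that weak quasisymmetry implies quasisymmetry. The lower estimate uses a covering theorem and the description of Besov spaces by Hajłasz gradients [3, 6].
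2. The Jacobian is shown to be bounded above and below, by placing bumps at density points of its level sets. This uses the analytic theory of quasiconformal maps, including the change of variables formula and the $A_\infty$ property of the Jacobian, which goes back to Gehring [2].

Lehrbäck and Shanmugalingam [7] later used hyperbolic fillings to give another approach to the first stage, for diagonal Besov spaces on compact metric spaces.

### What is new

We prove neither quasisymmetry nor any differentiability of $\varphi$ along the way. We work directly with the *stretch factors* $|\varphi(a)-\varphi(b)|/|a-b|$ and use two elementary facts that hold for **every** homeomorphism.

* Each intermediate stretch factor occurs at every small scale, away from any given finite set (Lemma 1).
* For each pair $a\neq b$ there is a bump of radius $|\varphi(a)-\varphi(b)|$ whose pull-back has a definite amount of energy at scale $|a-b|$, or a larger amount at a finer scale (Lemma 2).

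The hypothesis is then applied once, to a single sum of bumps. No result from the references is used in the proof. The case $q=\infty$, the case $q\le1$ without extra hypotheses, and the explicit bound need no additional argument. We do not discuss the metric space extensions in [5].

Two ideas are borrowed. The final contradiction is that of [5]: $N$ bumps of equal size have norm about $N^{1/p}$, while $N$ bumps of different dyadic sizes have norm about $N^{1/q}$. The telescoping of averages in Lemma 2 is a standard device in capacity estimates; compare [4, Theorem 5.9] and [5, Lemma 2.3].

## 2. Notation

Let $\varphi$ be any homeomorphism of $\mathbb R^n$, $n\geq 2$, and let $\psi=\varphi^{-1}$. Let $\ell\in[0,\infty)$ and $L\in(0,\infty]$ be the infimum and the supremum of the stretch factors of $\varphi$. Thus $L/\ell=\operatorname{Lip}\varphi\cdot\operatorname{Lip}\psi$, and $\varphi$ is bi-Lipschitz exactly when this number is finite.

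The *bump* with centre $y$ and radius $r$ is the function $z\mapsto\min\{1,(2-2|z-y|/r)_+\}$. It equals $1$ on $\overline B(y,r/2)$, vanishes outside $B(y,r)$, and is $(2/r)$-Lipschitz.

The *energy of $g$ at scale $t$* is

$$
E(g,t)=t^{-2n}\iint_{|x-y|<t}|g(x)-g(y)|^p\,dx\,dy .
$$

We need the standard inequality

$$
\Big\|\big(E(g,2^kt)^{1/p}\big)_{k\in\mathbb Z}\Big\|_{\ell^q}\lesssim\|g\|\qquad(t>0).\tag{1}
$$

To check it, note that $E(g,t)^{1/p}\lesssim t^{-s}\sup_{|h|<t}\|\Delta_hg\|_{L^p}$, because $sp=n$. This settles $q=\infty$. For $q<\infty$, raise the inequality $\|\Delta_hg\|_{L^p}\le\|\Delta_zg\|_{L^p}+\|\Delta_{z+h}g\|_{L^p}$ to the power $q$ and average over $2t<|z|<3t$. This gives

$$
E(g,t)^{q/p}\lesssim\int_{t<|z|<4t}\big(|z|^{-s}\|\Delta_zg\|_{L^p}\big)^q\,\frac{dz}{|z|^n}.
$$

Summing over the scales $2^kt$ gives (1).

## 3. Three lemmas

**Lemma 1.** *Let $\ell<\lambda<L$ and let $Z\subset\mathbb R^n$ be finite. There is a compact set $K\subset\mathbb R^n\setminus Z$ such that, for every sufficiently small $t>0$, there are $a\in K$ and $b\in\mathbb R^n$ with*

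$$
|a-b|=t,\qquad|\varphi(a)-\varphi(b)|=\lambda t .
$$

*Proof.* Since $\ell<\lambda<L$, there are segments $[x,x']$ and $[y,y']$ with

$$
|\varphi(x)-\varphi(x')|>\lambda|x-x'|,\qquad|\psi(y)-\psi(y')|>|y-y'|/\lambda.\tag{2}
$$

These inequalities survive small translations of the segments. As $n\ge2$, we may therefore assume that $[x,x']$ misses $Z$ and that $[y,y']$ misses $\varphi(Z)$. Let $K$ be the union of $[x,x']$, the curve $\psi([y,y'])$, and a path joining them in $\mathbb R^n\setminus Z$.

The function $D(a,e)=|\varphi(a+te)-\varphi(a)|$ is continuous on the connected set $K\times S^{n-1}$. If it omits the value $\lambda t$, one of the following two cases occurs.

*Case 1: $D<\lambda t$ everywhere.* Walk from $x$ towards $x'$ in steps of length $t$, stopping at a point $w\in[x,x']$ with $|w-x'|<t$. Then

$$
|\varphi(x)-\varphi(x')|\le\lambda|x-x'|+|\varphi(w)-\varphi(x')| .
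$$

For small $t$ this contradicts (2), since $\varphi$ is continuous at $x'$.

*Case 2: $D>\lambda t$ everywhere.* Every segment $[v,w]\subset[y,y']$ of length at most $\lambda t$ then satisfies $|\psi(v)-\psi(w)|<t$. Otherwise the curve $\psi([v,w])$ would contain a point $b$ at distance exactly $t$ from $a=\psi(v)\in K$, and we would have $|\varphi(b)-\varphi(a)|\le\lambda t$. Cutting $[y,y']$ into $\lceil|y-y'|/(\lambda t)\rceil$ such segments gives

$$
|\psi(y)-\psi(y')|\le|y-y'|/\lambda+t .
$$

For small $t$ this again contradicts (2). ∎

**Lemma 2.** *Let $a\ne b$ and $t=|a-b|$. There are a bump $f$ of radius $|\varphi(a)-\varphi(b)|$, centred at $\varphi(a)$ or at $\varphi(b)$, and an integer $k\ge0$ such that*

$$
2^{-k/2}\,E(f\circ\varphi,\,2^{2-k}t)\gtrsim1 .
$$

*Proof.* Since $E(g(t\,\cdot),\tau)=E(g,t\tau)$, we may replace $\varphi$ by $\varphi(t\,\cdot)$ and assume that $t=1$. Let $c$ be the midpoint of $[\varphi(a),\varphi(b)]$. The point $\psi(c)$ has distance at least $1/2$ from $a$ or from $b$, say from $a$. Let $f$ be the bump of the stated radius centred at $\varphi(a)$, and put $g=f\circ\varphi$. Then:

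* $g=1$ on the curve $\psi([\varphi(a),c])$, which starts at $a$ and reaches distance $1/2$ from $a$;
* $g=0$ on the image under $\psi$ of the ray from $\varphi(b)$ pointing away from $\varphi(a)$. This curve starts at $b$ and is unbounded.

For $0<\rho<1/2$, let $\alpha(\rho)$ be the first point of the first curve at distance $\rho$ from $a$. Let $\beta(\rho)$ be the first point of the second curve at distance $\rho$ from $b$. Both maps are measurable, because the hitting times are monotone in $\rho$. For $k\geq0$, let $m_k(\rho)$ and $m_k'(\rho)$ be the averages of $g$ over $B(\alpha(\rho),2^{-k})$ and $B(\beta(\rho),2^{-k})$.

By Jensen's inequality,

$$
|m_k(\rho)-m_{k+1}(\rho)|^p\lesssim2^{2kn}\int_{B(\alpha(\rho),2^{-k})}\int_{B(x,2^{2-k})}|g(x)-g(y)|^p\,dy\,dx .
$$

A given point $x$ can lie in $B(\alpha(\rho),2^{-k})$ only if $\rho$ is within $2^{-k}$ of $|x-a|$. Integrating in $\rho$ therefore gives

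$$
\int_0^{1/2}|m_k-m_{k+1}|^p\,d\rho\lesssim2^{-k}E(g,2^{2-k}).
$$

The same bound holds for $m_k'-m'_{k+1}$. Since $|\alpha(\rho)-\beta(\rho)|<2$, Jensen's inequality also gives $|m_0-m_0'|^p\lesssim E(g,4)$.

As $g$ is continuous and bounded, $m_k\to1$ and $m_k'\to0$ in $L^p(0,1/2)$. The triangle inequality in this space now yields

$$
1\lesssim\sum_{k\ge0}\big(2^{-k}E(g,2^{2-k})\big)^{1/p}\lesssim\sup_{k\ge0}\big(2^{-k/2}E(g,2^{2-k})\big)^{1/p}.
$$

This proves the lemma. ∎

**Lemma 3.** *Let $F$ be a sum of $N$ bumps with disjoint supports and radii $r_1,\dots,r_N$.*

(i) *If the radii are equal, then $\|F\|\lesssim N^{1/p}$.*

(ii) *If the radii are distinct members of a sequence $(2^kr)_{k\in\mathbb Z}$ and $q\ge1$, then $\|F\|\lesssim N^{1/q}$.*

*Proof.* Put $\kappa(u)=\min\{u^{1-s},u^{-s}\}$. This function lies in $L^q((0,\infty),du/u)$ for every $0<q\leq\infty$.

(i) Let $r$ be the common radius. Then $|\Delta_hF|\le\min\{1,2|h|/r\}$, and $\Delta_hF$ vanishes outside a set of measure $\lesssim Nr^n$. Hence

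$$
|h|^{-s}\|\Delta_hF\|_{L^p}\lesssim N^{1/p}\kappa(|h|/r),
$$

which gives (i).

(ii) Applying the last estimate to each bump separately gives $|h|^{-s}\|\Delta_hF\|_{L^p}\lesssim\sum_j\kappa(|h|/r_j)$. This sum is $\lesssim1$, by comparison with two geometric series. Its integral against $dh/|h|^n$ is $\lesssim N$. So its norm in $L^q(dh/|h|^n)$ is $\lesssim N^{1/q}$. ∎

## 4. Proof of the theorem

Suppose that the interval $(\ell,L)$ contains $N$ distinct members $\lambda_1,\dots,\lambda_N$ of some sequence $(2^k\lambda)_{k\in\mathbb Z}$. We show that

$$
N^{|1/p-1/q|}\lesssim M.\tag{3}
$$

Such numbers exist whenever $N-1<\log_2(L/\ell)$. So (3) implies both that $L/\ell$ is finite and that the stated bound holds.

**The test function.** For $\varepsilon>0$ put

$$
(t_j,r_j)=\begin{cases}(\varepsilon,\ \lambda_j\varepsilon)&\text{if }q>p,\\ (\varepsilon/\lambda_j,\ \varepsilon)&\text{if }q<p.\end{cases}
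$$

In both cases $r_j=\lambda_jt_j$. Along a suitable sequence $\varepsilon\to0$, there are pairs $a_j,b_j$, depending on $\varepsilon$, such that

$$
|a_j-b_j|=t_j,\qquad|\varphi(a_j)-\varphi(b_j)|=r_j,\qquad a_j\to z_j,
$$

where the points $z_1,\dots,z_N$ are distinct. Indeed, for $j=1,\dots,N$ in turn, apply Lemma 1 with $\lambda_j$ and $Z=\{z_1,\dots,z_{j-1}\}$, and pass to a subsequence along which $a_j$ converges in $K$.

Let $f_j$ be the bump of radius $r_j$ that Lemma 2 assigns to $a_j,b_j$, and put $g_j=f_j\circ\varphi$. As $\varepsilon\to0$, the support of $f_j$ shrinks to $\varphi(z_j)$. By continuity of $\psi$, the support of $g_j$ shrinks to $z_j$. Fix $\varepsilon$ so small that the supports of the $g_j$ are at mutual distances greater than $4\max_jt_j$. The supports of the $f_j$ are then disjoint as well.

Put $F=\sum_jf_j$ and $G=F\circ\varphi=\sum_jg_j$. If $|x-y|<4\max_jt_j$, then $g_j(x)\neq g_j(y)$ for at most one $j$. Hence

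$$
E(G,\tau)=\sum_{j=1}^NE(g_j,\tau)\qquad\text{for }0<\tau\le4\max_jt_j.\tag{4}
$$

**The case $q>p$.** Here all $t_j$ equal $\varepsilon$, and the $r_j$ are distinct members of a dyadic sequence. Using Lemma 2, (4) and (1) in turn,

$$
N\lesssim\sum_{j=1}^N\sum_{k\ge0}2^{-k/2}E(g_j,2^{2-k}\varepsilon)=\sum_{k\ge0}2^{-k/2}E(G,2^{2-k}\varepsilon)\lesssim\|G\|^p .
$$

By the hypothesis and Lemma 3(ii), $\|G\|\le M\|F\|\lesssim MN^{1/q}$. Thus $N^{1/p-1/q}\lesssim M$.

**The case $q<p$.** Here all $r_j$ equal $\varepsilon$, and the $t_j$ are distinct members of a dyadic sequence. Using Lemma 2, (4) and (1) in turn,

$$
N\lesssim\sum_{j=1}^N\sum_{k\ge0}\big(2^{-k/2}E(g_j,2^{2-k}t_j)\big)^{q/p}\le\sum_{k\ge0}2^{-kq/(2p)}\sum_{j=1}^NE(G,2^{2-k}t_j)^{q/p}\lesssim\|G\|^q .
$$

By the hypothesis and Lemma 3(i), $\|G\|\le M\|F\|\lesssim MN^{1/p}$. Thus $N^{1/q-1/p}\lesssim M$.

This proves (3) and the theorem. ∎
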